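# On Local Moments and the Triplet Instability of Weakly Disordered Electrons in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice electrons in a random potential that may be bounded and arbitrarily weak. We prove that, in every dimension $d$, the density of eigenvalues of the static polarization operator above $\lambda$ is at least $\exp(-C\ln^d\lambda)$ at all temperatures below $c/\lambda$. The self-consistent mean-field state, with singlet screening included, breaks spin rotation symmetry for every triplet coupling $J>0$. At weak coupling the onset temperature is of order $J$, rather than exponentially small. Beyond mean field, we prove that the weakly repulsive Hubbard model has a positive density of singly occupied localized orbitals, which obey the Curie law of a free spin $1/2$ in a window of temperatures. No assumption about Anderson localization is made.

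---

Spin fluctuations are prominent in disordered conductors at low temperature, as measurements on doped semiconductors have long shown [1]. In $d\le2$ the perturbation theory in the interaction is infrared singular [2], and the triplet amplitude grows under renormalization [3].

Andreev and Kamenev [4] attributed this behavior to a linear instability of each individual sample. It occurs when the polarization operator (PO) has an eigenvalue above the inverse triplet coupling $1/V_t$. Treating the PO as a Gaussian random operator, they estimated the tail of its spectral density as
$$N(\lambda)\propto\exp\{-c_d(\lambda\nu_dD/L^{2-d})^2\}.\tag{1}$$
Here $\nu_d$ is the density of states, $D$ is the diffusion constant, and $L^{2-d}$ means $\ln (L/l)$ in $d=2$. They concluded that a film of conductance $g$ is unstable once $\ln(L/l)>g/V_t$, and left open the problem of removing the Gaussian assumption.

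Narozhny, Aleiner and Larkin [5] found a Gaussian probability for spin droplets close to the Stoner threshold, and noted that a log-normal tail should appear farther out. Nayak and Yang [6] argued for ferromagnetism at weak coupling. Local moments in strongly disordered metals were found numerically in Hartree–Fock theory [7] and by rare-region arguments [8]. Lau and Ng [9] argued that weak repulsion suffices when the states at the Fermi level are localized. Separately, long-lived states of noninteracting electrons were traced to rare Bragg mirrors and barriers [10–12]. The probability $\exp(-C\ln^dt)$ of a lifetime $t$ in $d=2,3$ appears in Refs. [10,11] at the saddle-point level. We know of no proof of the magnetic instability when both disorder and interaction are weak.

This letter gives such a proof. It holds in all dimensions, includes the singlet channel, and has a counterpart for the exact many-body problem. We borrow the picture of a rare trap from Refs. [10,11]. Three things must be added to it. Traps have to be built from weak bounded potentials. They have to produce a large linear response even at $T=0$, where an isolated level is simply full or empty. Finally, they have to survive self-consistent screening.

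Consider a periodic hypercubic lattice of side $L$, with one-particle Hamiltonian $H=-A+V$. Here $A$ is the nearest-neighbor adjacency matrix, and energies are measured from the chemical potential. The $V_x$ are independent and identically distributed. We assume only that
$$\mathrm{Prob}(dV)\ge\rho\,dV\quad\text{on }I=[v-w,v+w],\qquad |v|<2d,\tag{2}$$
for some $w>0$ and $0<\rho\le1$. This covers box disorder of any width, with the Fermi level anywhere in the interior of the spectrum.

Put $g=1+\ln(1/\rho)$. Unless stated otherwise, positive constants $c,C$ depend only on $d,v,w$. For Gaussian disorder of variance $\sigma^2\le1$ we may take $w=1$. Then $g$ is of order $\sigma^{-2}$, which is the order of the Drude conductance in $d=2$.

In terms of the real eigenfunctions $\psi_a$ of $H$ and the Fermi function $f=f_T$, the PO is
$$\Pi_{xy}=\sum_{a,b}K(E_a,E_b)\,\psi_a(x)\psi_b(x)\psi_a(y)\psi_b(y),\qquad K(E,E')=\frac{f(E)-f(E')}{E'-E}.\tag{3}$$
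This is $\nu_d$ times the operator of Ref. [4]. Let $\mathcal N(\lambda)$ be the disorder-averaged number per site of its eigenvalues that are $\ge\lambda$. Our first result is the following.

**(I)** *For $\lambda\ge2$, $L\ge C\ln\lambda$ and $0<T\le c/\lambda$,*
$$\mathcal N(\lambda)\ge\exp(-Cg\ln^d\lambda).\tag{4}$$
*If $V_x$ has a probability density, this holds at $T=0$ as well.*

The temperature range is optimal up to the constant, because $\|\Pi\|\le\max K=1/(4T)$.

To include both interaction channels, let $0\le\Gamma\le1$ be a one-body density matrix with spin. Its charge and spin densities are $n_x=\mathrm{tr}\,\Gamma_{xx}$ and $\mathbf m_x=\mathrm{tr}\,\boldsymbol\sigma\Gamma_{xx}$, and $S(\Gamma)$ is its fermionic entropy. The mean-field free energy is
$$\mathcal F_V(\Gamma)=\mathrm{Tr}\,H\Gamma-TS(\Gamma)+\tfrac14\sum_x\left(Un_x^2-J|\mathbf m_x|^2\right).\tag{5}$$
The coupling $V_t$ corresponds to $\nu_dJ$. For $U=J$, Eq. (5) is the unrestricted Hartree–Fock functional of the Hubbard model [13]. Let $M$ be the smallest value of $L^{-d}\sum_x|\mathbf m_x|^2$ among its global minimizers.

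**(II)** *For every $U\ge0$ and $J>0$ there are $T_0,M_0>0$, depending on the couplings and the disorder, such that $\mathrm{Prob}(M\ge M_0)\to1$ as $L\to\infty$ whenever $0\le T\le T_0$. If $U\le w/2$, $J\le1/2$, $0\le T\le cJ$ and $L\ge C\ln(1/J)$, then*
$$\langle M\rangle\ge p,\qquad \mathrm{Prob}(M<p)\le\frac{\mathrm{Var}\,V_x}{p^2L^d},\qquad p=\exp[-Cg\ln^d(1/J)].\tag{6}$$
*For $T>J/4$ every minimizer has $\mathbf m=0$.*

The third result involves no approximation. Consider
$$\mathcal H=\sum_{x,y,\sigma}H_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_xn_{x\uparrow}n_{x\downarrow}\tag{7}$$
in its Gibbs state, or in any ground state if $T=0$. For a normalized orbital $\varphi$, let $P_j$ be the probability that it holds $j$ electrons. Let $\chi$ be the static susceptibility of its spin $s_z$ to a field coupled to $s_z$.

**(III)** *For every $\delta>0$ there are $U_\delta,C_\delta>0$, depending only on $\delta,d,v,w$, with the following property. Let $0<U\le U_\delta$, $0\le T\le U$ and $L\ge C_\delta\ln(1/U)$. With probability at least $\exp[-C_\delta g\ln^d(1/U)]$ there is an orbital with $|\varphi_x|\le Ce^{-c|x|}$ such that*
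$$P_1\ge1-\delta-C\,\frac TU,\qquad 4T\chi\ge P_1-\delta\,\frac UT\quad(T>0).\tag{8}$$
*The constants $c,C$ do not depend on $\delta$.*

At $U=0$ and $T>0$ the two spin species are independent, so every orbital has $4T\chi\le P_1\le1/2$. Equation (8) gives instead $4T\chi\approx1$ for $\delta U\ll T\ll U$. This plateau is the usual definition of a local moment [7,14].

We begin the proofs by constructing the traps. Following von Neumann and Wigner [15], we choose the wave function first and read off the potential. Take $k=2\pi j/q$, with $q$ odd and $|2d\cos k-v|\le w/8$. The sequence $\cos kn$ is periodic and never vanishes. On $\mathbb Z$ set
$$\phi_n=e^{-\gamma|n|}\cos kn\quad(n\ne0),\qquad \phi_0=t.$$
The operator $h_t=-A+(A\phi)/\phi$ annihilates $\phi$. Its potential tends uniformly to $2\cos k$ as $\gamma\to0$ and $t\to1$.

Let $\varphi^*$ be the normalized product of $d$ such functions, with parameters $t_1,\dots,t_d$. Put $W^*=(A\varphi^*)/\varphi^*$ and $H^*=-A+W^*=\sum_ih_{t_i}$. For small $\gamma>0$ and $t_i$ near 1 we have $|W^*-v|\le w/4$. The ratios of $\varphi^*$ at neighboring sites are bounded.

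The $t_i$ can be chosen so that $\varphi^*$ spans the kernel of $H^*$. To see this, suppose $E\ne0$ is an eigenvalue of $h_t$. Eigenvalues in one dimension are simple, so the eigenfunction $\psi$ is even or odd. The equations at $n\ge2$ do not contain $t$, and they fix $(\psi_1,\psi_2)\ne0$ up to a factor. The equation at $n=1$ then reads $\psi_0=\alpha\psi_1+b$, where $\alpha=t/\phi_1$ and the pair $(\psi_1,b)\neq0$ does not depend on $t$. In the odd and even cases, respectively, we get
$$\alpha\psi_1+b=0,\qquad E\psi_1\alpha^2+Eb\,\alpha-2b=0.$$
So a given $E\neq0$ is an eigenvalue for at most three values of $t$.

Choose the $t_i$ in turn, so that no nonzero eigenvalue of $h_{t_i}$ cancels a sum of eigenvalues of $h_{t_1},\dots,h_{t_{i-1}}$. This excludes only countably many values. The point spectral subspace of $H^*$ is spanned by products of one-dimensional eigenfunctions, so its kernel is one-dimensional.

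We now enlarge this single potential to a set of substantial volume. Let $B=[-R,R]^d$, $N=|B|$ and $\epsilon=Ce^{-\gamma R}$, and let $\kappa>0$ be small. On $B$ and its neighboring sites put $\xi_x=z_x\varphi^*_x$, with $1\le z_x\le1+\kappa$. Let $\mathcal T\subset\mathbb R^B$ be the compact set of all resulting potentials
$$W_x=(A\xi)_x/\xi_x,\qquad x\in B.$$
To each $W\in\mathcal T$ attach the normalized restriction $\varphi$ of $\xi$ to $B$. Whenever $V=W$ on $B$, the vector $H\varphi$ consists of boundary terms only. Therefore, *whatever the potential outside $B$*,
$$\begin{gathered}\|H\varphi\|\le\epsilon,\qquad |W_x-W^*_x|\le C\kappa\le w/4,\\ \|\varphi-\varphi^*\|\le C\kappa+\epsilon,\qquad |\varphi_x|\le Ce^{-\gamma|x|},\qquad|\varphi_0|\ge c.\end{gathered}\tag{9}$$
We claim that
$$\mathrm{Vol}\,\mathcal T\ge c_\kappa^N.\tag{10}$$

Let $H_B$ be the restriction of $-A+W$ to $B$, and fix the $z_x$ outside $B$. Then $H_B\xi|_B$ is a fixed boundary source, so the map $z\mapsto W$ is one-to-one wherever $\det H_B\neq0$. Since $\partial W_x/\partial\xi_y=-(H_B)_{xy}/\xi_x$, its Jacobian has modulus $|\det H_B|/\prod_{x\in B} z_x$.

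The matrix $\xi_x(H_B)_{xy}\xi_y$ is a grounded Laplacian with bond weights $\xi_x\xi_y$. Kirchhoff's matrix-tree theorem therefore gives
$$\det H_B=\sum_\pi\prod_{x\in B}\frac{\xi_{\pi(x)}}{\xi_x},$$
where $\pi$ assigns a neighbor to each site of $B$ without forming cycles. This is a Laurent polynomial in all the $\xi_x$, exterior ones included. Its coefficients are positive integers and its exponents lie between $-1$ and $2d$. The term in which $\pi$ is a unit translation shows that, in the variables $z$, some coefficient has modulus at least $c^N$.

Equivalence of norms in finite dimension gives $\int_1^{1+\kappa}|\sum_{j=-1}^{2d}a_jz^j|\,dz\ge c_\kappa\max_j|a_j|$. Applying this to each variable in turn, we find that the integral of $|\det H_B|$ over all $z$ is at least $c_\kappa^N$. Some choice of the exterior variables then yields Eq. (10).

We turn to the proof of (I). For $T\le\eta$ and $|E|,|E'|\le\eta$,
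$$K=f(E)[1-f(E')]\,\frac{1-e^{-(E'-E)/T}}{E'-E}\ge\frac{f(E)[1-f(E')]}{3\eta}.$$
Define $\Pi'$ by Eq. (3), using the last expression inside this energy window and zero outside. For a function $\Phi$ acting by multiplication, $(\Phi,\Pi\Phi)=\sum K|(\psi_a,\Phi\psi_b)|^2$ and $\sum|(\psi_a,\Phi\psi_b)|^2=\|\Phi\|^2$. Hence $0\le\Pi'\le\Pi$ and $\|\Pi'\|\le1/(3\eta)$. Also
$$3\eta\,\Pi'_{00}=(e_0,Pf(H)e_0)\,(e_0,P[1-f(H)]e_0),\tag{11}$$
where $P$ projects on the window and $e_0$ is the unit vector at the origin.

Suppose $3\eta\Pi'_{xx}\ge\beta$ on a set $X$ of sites. The compression of $3\eta\Pi'$ to $X$ has its spectrum in $[0,1]$ and trace at least $\beta|X|$. By the min-max principle, $\Pi$ has at least $\beta|X|/2$ eigenvalues $\ge\beta/(6\eta)$. Set $\eta=c_1/\lambda$ with $c_1$ small. By translation invariance, it suffices to show that both factors in Eq. (11) exceed a constant, independent of $c_1$, with probability at least $\exp(-Cg\ln^d\lambda)$.

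Fix a small $\delta$, depending only on $\varphi_0^*$. The range of $H^*$ is dense in the orthogonal complement of $\varphi^*$. So there is a finitely supported $h$ with $\|e_0-\varphi_0^*\varphi^*-H^*h\|\le\delta$. For a fixed small $\kappa$ and all large $R$, every trap then satisfies
$$e_0=\varphi_0\varphi+Hh+r,\qquad\|r\|\le2\delta.\tag{12}$$
Take $c_1$ so small that $\eta\|h\|\le\delta$ and $\eta\le w/2$. Take $R\le C\ln\lambda$ large enough that $\epsilon\le\delta^2\eta$, and let $T\le\delta^2\eta$. We also use an energy $0<\zeta\le\epsilon$, to be chosen below, and put $T'=\max(T,\zeta)$.

Shift the potential at the origin by $s$, with $|s|\le\delta\eta$, and call the result $H_s$. For its window projector, Eqs. (9) and (12) give $\|Pe_0-\varphi_0\varphi\|\le6\delta$. They also give
$$(H_s-s\varphi_0^2)(\varphi-s\varphi_0h)=H\varphi+s\varphi_0r+s^2\varphi_0(\varphi_0^2h-h_0e_0),$$
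and the right side has norm at most $5\delta^2\eta$. At $s=\pm\delta\eta$, almost all the spectral weight of $\varphi$ therefore lies within $|s|\varphi_0^2/2$ of $s\varphi_0^2$.

Consequently the occupation $q(s)=(\varphi,f_{T'}(H_s)\varphi)$ goes from above $3/4$ to below $1/4$. Since $|q'(s)|\le1/(4T')$, it stays in $[1/4,3/4]$ on an interval of length at least $2\zeta$. On this interval both factors in Eq. (11), evaluated at temperature $T'$, are at least $\varphi_0^2/4-12\delta$.

It remains to pass from $T'$ to $T$. Let $G=(H_s-i\zeta)^{-1}$ and $u=Ge_0/G_{00}$. Then $u_0=1$, and away from the origin $u=G'Ae_0$, where $G'$ is the resolvent of the operator $H'$ with the origin removed. In particular, $u$ does not depend on $V_0$. We have $|f_T-f_{T'}|\le\zeta^2/(E^2+\zeta^2)$ and $\mathrm{Im}\,G_{00}=\zeta|G_{00}|^2\|u\|^2$. Hence each factor changes by at most
$$\zeta\,\mathrm{Im}\,G_{00}\le\|u\|^{-2}.\tag{13}$$
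So we need $\|u\|^2\ge1/\delta$, which means that the trapped level hybridizes with other states.

Let $\Lambda=[-4R,4R]^d$ and fix the potential outside $\Lambda$. Let $\mathcal T'$ be the projection of $\mathcal T$ that forgets $W_0$. Its volume is at least $\mathrm{Vol}\,\mathcal T/(2w)$. Put $\Omega=\mathcal T'\times I^{\Lambda\setminus B}$. We shall show in three steps that, for large $R$ and all $\zeta\le w/4$,
$$\int_\Omega\zeta\|u\|^2\,dV\ge e^{-C_1N},\tag{14}$$
with $C_1$ independent of $\zeta$ and of the exterior potential.

The first step is a local version of Wegner's argument for a positive density of states [16]. Let $B'$ be the translate of $B$ by $2R+1$ along an axis. The function $\Theta=\mathrm{Tr}\arctan(H'/\zeta)$ satisfies $\partial\Theta/\partial V_y=\mathrm{Im}\,G'_{yy}\ge0$. Detaching $B'$ is a perturbation of rank $O(R^{d-1})$, so it changes $\Theta$ by $O(R^{d-1})$.

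Since $|v|<2d$, the clean detached cube with potential $v$ has at least $cN$ levels in $[-w/4,w/4]$. Raising a uniform potential on $B'$ from $v-w/2$ to $v+w/2$ therefore increases $\Theta$ by at least $cN-CR^{d-1}\ge1$. By monotonicity, the same holds when any point of $[v-w,v-w/2]^{B'}$ is shifted uniformly by $3w/2$. Integrating over these starting points gives
$$\frac{3w}2\sum_{y\in B'}\int_{I^{B'}}\mathrm{Im}\,G'_{yy}\,dV\ge(w/2)^N.$$
Together with Eq. (10), this shows that for some $y\in B'$
$$\int_\Omega\mathrm{Im}\,G'_{yy}\,dV\ge e^{-CN}.\tag{15}$$

The second step shows that this site is coupled to the origin. Put $\tau=\min_{V_y\in I}|u_y|$. We use a fractional moment, in the spirit of Ref. [17], and claim that
$$\int_{I^{\Lambda\setminus\{0,y\}}}\tau^{-1/2}\,dV\le e^{CN}.\tag{16}$$

Eliminating the exterior sites gives $G|_\Lambda=Z^{-1}$, with $Z=-A_\Lambda+V-i\zeta-\Xi$. The self-energy $\Xi$ lives on the boundary layer $\partial\Lambda$, and $\mathrm{Im}\,\Xi\ge0$. By Cramer's rule $u_y=\pm\mathcal P/\det Z'$. Here $Z'$ omits row and column $0$, and the minor $\mathcal P$ omits row $0$ and column $y$. This minor is independent of $V_0$ and $V_y$, and affine in each other $V_x$.

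For $n\times n$ matrices with $\mathrm{Im}\,X\ge1$ we have $\|X^{-1}\|\le1$, and therefore
$$|\det(X+Y)|\le(1+\|Y\|)^n|\det X|.\tag{17}$$
With $\Delta=|\det(\Xi+i)|$, this gives $|\det Z'|\le e^{CN}\Delta$ for all potentials in $I$.

Take a shortest path from $0$ to $y$. It is not adjacent to $\partial\Lambda$. In $\mathcal P$, extract the coefficient of the product of all $V_x$ that lie neither on the path nor on $\partial\Lambda$. This deletes those sites. The path contributes $\pm1$, so the coefficient is $\pm\det Z|_{\partial\Lambda}$.

At the complex point $V_x=-i$, this determinant has modulus at least $e^{-CN}\Delta$, by Eq. (17) with $X=-Z|_{\partial\Lambda}$. So some monomial of $\mathcal P$ has a coefficient of modulus at least $e^{-CN}\Delta$. Equation (16) now follows by applying $\int_I|at+b|^{-1/2}dt\le C\max(|a|,|b|)^{-1/2}$ to one variable at a time.

The third step combines these estimates. By Eq. (16), the set where $\tau<e^{-C_2N}$ has volume at most $e^{CN-C_2N/2}$ in the variables other than $V_y$. Moreover $\int\mathrm{Im}\,G'_{yy}\,dV_y\le\pi$. For large $C_2$, this set thus contributes at most half of the lower bound (15).

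On the remaining set, compare two values $t,t'$ of $V_y$. The resolvent identity gives $u(t)-u(t')=(t'-t)\,u_y(t')\,G'(t)e_y$, so
$$\zeta\|u(t)-u(t')\|^2\ge(t-t')^2\,\tau^2\,\mathrm{Im}\,G'_{yy}(t).$$
Integrating over $t,t'\in I$ yields $\int_I\zeta\|u\|^2dV_y\ge c\,\tau^2\int_I\mathrm{Im}\,G'_{yy}\,dV_y$. This proves Eq. (14).

Now choose $\zeta=e^{-C_3N}$ with $C_3$ large. The region $\|u\|^2<1/\delta$ then contributes at most half of the bound (14). Since $\zeta\|u\|^2\le C/\zeta$, the region $\|u\|^2\ge1/\delta$ has volume at least $e^{-CN}$ in $\Omega$.

Over each point of this region there is an interval of $V_0$ inside $I$, of length $2\zeta$, on which both factors in Eq. (11) exceed $\varphi_0^2/8$. By Eq. (2), the probability of this event is at least $\rho^{|\Lambda|}e^{-CN}\ge e^{-CgN}$. As $N\le C\ln^d\lambda$, Eq. (4) follows.

If $V_x$ has a density, then $\det H\ne0$ almost surely and $\Pi$ converges as $T\to0$. The number of eigenvalues $\ge\lambda$ is bounded and upper semicontinuous, so Eq. (4) passes to the limit. This completes the proof of (I).

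Let us next consider the singlet channel. The Hartree potential depends on the whole sample and could detune a trap. The following argument shows that screening costs nothing in our probability bound. It rests on Minty's observation about monotone maps [18].

Let $\mathcal F_V$ be either Eq. (5) or the exact functional $\omega(\mathcal H)-TS(\omega)$ on many-body density matrices $\omega$. In both cases $V$ enters only through $\sum V_xn_x$, where $n_x\in[0,2]$ is the mean charge. Fix $V$ outside $B$. For $W\in\mathcal T$ define
$$\mathcal G_W=\mathcal F_W-\frac U4\sum_{x\in B}n_x^2,$$
which has the Hartree energy removed inside the trap. For $U>0$, with Euclidean norms over $B$,
$$\mathcal F_V+\frac{|V-W|^2}U=\mathcal G_W+\frac{|V-W+Un/2|^2}U.\tag{18}$$

Take a minimizer of $\mathcal G_W$, with charge $n$, and set $V=W-Un/2$ on $B$. By Eq. (18), this state minimizes $\mathcal F_V$, and *every* minimizer of $\mathcal F_V$ minimizes $\mathcal G_W$. Let $\mathcal V$ be the compact set of all potentials obtained in this way.

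For two such triples $(W,n,V)$ and $(W',n',V')$, adding the two minimality conditions gives $(W-W')\cdot(n-n')\le0$. Hence $|V-V'|\ge|W-W'|$. Thus $\mathcal T$ is the image of $\mathcal V$ under a map that does not increase distances, and $\mathrm{Vol}\,\mathcal V\ge\mathrm{Vol}\,\mathcal T$. If $U\le w/2$, then $\mathcal V\subset I^B$. We conclude that
$$\mathrm{Prob}\{\text{for some }W\in\mathcal T\text{ with }|V_x-W_x|\le U,\text{ all minimizers of }\mathcal F_V\text{ minimize }\mathcal G_W\}\ge(\rho c_\kappa)^N.\tag{19}$$
For $U=0$ this holds with $V=W$.

We can now prove Eq. (6). Let $\Gamma$ minimize the mean-field $\mathcal G_W$, and let $Q=1-|\varphi\rangle\langle\varphi|$ for both spins. Compare $\Gamma$ with the two trial states
$$\Gamma^\sigma=Q\Gamma Q+|\varphi\sigma\rangle\langle\varphi\sigma|,\qquad\sigma=\uparrow,\downarrow.$$
The densities outside $B$ are unchanged. The one-body energy rises by at most $5\epsilon$. The entropy falls by at most $2\ln2$, because discarding off-diagonal blocks cannot lower it.

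The two trial spin densities differ by $2\varphi_x^2\hat{\mathbf z}$, so one of them has $\sum_B|\mathbf m_x|^2\ge\sum\varphi_x^4$. There is no singlet term in $B$. Minimality of $\Gamma$ therefore requires
$$\sum_{x\in B}|\mathbf m_x|^2\ge\sum_x\varphi_x^4-\frac4J\,(5\epsilon+2T\ln2).\tag{20}$$
For $T\le cJ$ and $R\simeq C\ln(1/J)$, the right side exceeds a constant. Summing over the position of $B$ and using Eq. (19) gives the bound on $\langle M\rangle$.

For the second bound in Eq. (6), let $F$ be the minimum of Eq. (5) at coupling $J/2$ minus its minimum at coupling $J$. Using each minimizer as a trial state for the other problem gives
$$M(J/2)\le\frac{8F}{JL^d}\le M(J).$$
The function $F$ is 2-Lipschitz in each $V_x$. The Efron–Stein inequality [19] then gives $\mathrm{Var}\,F\le4L^d\,\mathrm{Var}\,V_x$. Chebyshev's inequality and the bound on $\langle M(J/2)\rangle$ yield the claim, after increasing $C$.

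The first statement of (II) allows $U\gg w$ and needs a separate argument, in which constants may also depend on $U$. Let $\nu(v')$ be the ground-state filling per spin of the clean band $-A+v'$. By continuity, $v'-U\nu(v')=v$ for some $|v'|<2d$. Construct $W^*$ with $(v,w)$ replaced by $(v',w')$, where $w'$ is small.

Tile a cube $\Lambda$ of side $\ell$ with copies of $B$, each carrying this potential. Denote the tiled potential by $W$ and the Hamiltonian of the isolated cube by $H_\Lambda$. Let $P$ now project on the $|\Lambda|/N$ trapped orbitals, and put
$$H^\circ=(1-P)H_\Lambda(1-P),\qquad\Gamma^\circ=\mathbf 1(H^\circ<0)+\tfrac12P,\qquad V^\circ_x=W_x-U\Gamma^\circ_{xx}.$$
The vectors $H_\Lambda\varphi$ of different traps have bounded overlap of supports, so $\|H^\circ-H_\Lambda\|\le C\epsilon$.

The clean density of states has no atoms. We may therefore bound $\mathbf 1(E<0)$ from below and $\mathbf 1(E\le0)$ from above, on $[-4d-1,4d+1]$, by polynomials of some degree $r_0$ whose clean averages are as close as we wish. These polynomials of $H^\circ$ bound $\Gamma^\circ$. For small $w'$ and large $R$, the operator $H^\circ$ is close in norm to $-A_\Lambda+v'$. Hence $|V_x^\circ-v|\le w/2$ at all sites farther than $r_0$ from the boundary. So with positive probability $|V_x-V^\circ_x|\le\epsilon$ at those sites and $V_x\in I$ on the rest of $\Lambda$.

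On this event, Eq. (5) equals a functional of the restriction of $\Gamma$ to the exterior of $\Lambda$, plus
$$\mathrm{Tr}\,H^\circ\Gamma_\Lambda+\frac U4\sum_\Lambda(n_x-2\Gamma^\circ_{xx})^2-\frac J4\sum_\Lambda|\mathbf m_x|^2+O\big(|\Lambda|(\epsilon+T+r_0/\ell)\big).\tag{21}$$
The error accounts for the boundary bonds, the entropy, and the replacements of $V$ by $V^\circ$ and of $H_\Lambda$ by $H^\circ$.

The state with spin components $\Gamma^\circ\pm P/2$ minimizes each of the first two terms, and it has $\sum_\Lambda|\mathbf m_x|^2\ge c|\Lambda|/N$. Substitute it inside $\Lambda$, keeping the exterior restriction fixed. Choose $R$ large, and then $1/T_0$ and $\ell$ large, so that the error is much smaller than $J|\Lambda|/N$. Every minimizer must then have $\sum_\Lambda|\mathbf m_x|^2\ge c|\Lambda|/(2N)$. These events are independent for disjoint cubes, so the law of large numbers gives the statement.

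For the last statement of (II), average $\Gamma$ with its time reverse $\bar\Gamma$. This removes $\mathbf m$ and preserves $n$ and the one-body energy. The function $x\ln x+(1-x)\ln(1-x)-2x^2$ is convex, so the entropy rises by at least $\frac12\mathrm{Tr}(\Gamma-\bar\Gamma)^2\ge\sum|\mathbf m_x|^2$. The free energy thus changes by at most $(J/4-T)\sum|\mathbf m_x|^2$, which is negative for $T>J/4$ unless $\mathbf m=0$.

We come finally to the exact problem (III). Take the least $R$ with $\epsilon\le U^2$. By Eq. (19), it suffices to treat an equilibrium state $\omega$ of Eq. (7) that also minimizes $\mathcal G_W$, where $W\in\mathcal T$ and $|V_x-W_x|\le U$ on $B$.

Write $c_{x\sigma}=\varphi_xd_\sigma+\tilde c_{x\sigma}$, where $d_\sigma$ annihilates the orbital $\varphi$. Put
$$Y_x=\omega(n_{x\uparrow}n_{x\downarrow})-\tfrac14\,\omega(n_{x\uparrow}+n_{x\downarrow})^2,$$
and let $\tilde Y_x$ be the same expression built from $\tilde c$. The interaction part of $\mathcal G_W$ inside $B$ is $U\sum_BY_x$.

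As a trial state, trace out the orbital and refill it with one unpolarized electron. This preserves the expectations of all even operators built from $\tilde c$, including the interaction outside $B$. It raises the one-body energy by at most $8\epsilon$. By subadditivity it lowers the entropy by at most $\ln2$. Direct expansion shows that it replaces $Y_x$ by $\tilde Y_x-\varphi_x^4/4$. Hence
$$\sum_{x\in B}\left(Y_x-\tilde Y_x+\tfrac14\varphi_x^4\right)\le8U+\frac TU\ln2.\tag{22}$$
Each summand is bounded by $C|\varphi_x|\le Ce^{-\gamma|x|}$.

Suppose that, for some $\delta$, Eq. (8) fails along a sequence with $\kappa\to0$ and $U\to0$. The sizes, exterior potentials and temperatures $T\le U$ may be arbitrary. Pass to a subsequence along which $T/U$ and all local expectations converge. By Eq. (9), $\varphi\to\varphi^*$ in norm and $V\to W^*$ pointwise.

For Gibbs weights, $p_a(E_b-E_a)\ge T(p_a-p_b)$. Thus every operator $O$ satisfies
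$$\omega(O^\dagger[\mathcal H,O])\ge-T\|O\|^2,$$
and the same holds for ground states. Take for $O$ the annihilation and creation operators of finitely supported orbitals. In the limit, the one-body density matrix obeys $H^*\Gamma\le0$ and $(1-\Gamma)H^*\ge0$. In particular these products are self-adjoint, so $\Gamma$ commutes with $H^*$. It equals 0 on the positive spectral subspace and 1 on the negative one.

Since $\varphi^*$ spans the kernel, each $\tilde c_{x\sigma}$ is the sum of a completely empty mode and a completely filled mode. We normal order with respect to these modes. In the expectations we need, this replaces $\tilde c^\dagger_{x\sigma}\tilde c_{x\sigma}$ by $\nu_x=\mathbf 1(H^*<0)_{xx}$, and $n_{x\sigma}$ by $\varphi_x^{*2}d_\sigma^\dagger d_\sigma+\nu_x$. In the limit, therefore, $\tilde Y_x=0$ and
$$Y_x=\varphi_x^{*4}\left[P_2-\tfrac14(1+P_2-P_0)^2\right]\ge-\tfrac14\varphi_x^{*4}P_1.$$
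Dominated convergence in Eq. (22) gives $1-P_1\le C\lim T/U$, with $C=4\ln2/\sum\varphi_x^{*4}$. So the first inequality in Eq. (8) holds far along the subsequence.

For the second inequality, use the spectral representation of $\chi$ together with $x\coth x\le1+x^2/3$. Since $\omega(s_z)=0$ and $\omega(s_z^2)=P_1/4$, this gives the standard bound [20]
$$4T\chi\ge P_1-\frac1{3T}\,\omega([s_z,[\mathcal H,s_z]]).\tag{23}$$
The one-body Hamiltonian with potential $W$ contributes $O(\epsilon)=O(U^2)$ to the double commutator. The interaction and the difference $V-W$ contribute at most $CU|\varphi_x|$ at site $x$.

After division by $U$, each of these site terms tends to zero, because normal ordering leaves a function of the $d^\dagger_\sigma d_\sigma$, which commutes with $s_z$. The expectation in Eq. (23) is thus $o(U)$, and the second inequality also holds far along the subsequence. This is a contradiction. So Eq. (8) holds for some fixed $\kappa=\kappa(\delta)$ and all $U\le U_\delta$. Equation (19), with $N\le C\ln^d(1/U)$, completes the proof of (III).

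It is instructive to compare these results with Eq. (1) for a film with weak Gaussian disorder and weak couplings. The bound (4) exceeds the estimate (1) whenever $\ln L\ll\sqrt g\,\lambda/\ln\lambda$ within the range of (I). By Eq. (6), a typical sample has a magnetic mean-field state as soon as
$$\ln L\ge Cg\ln^2(1/J),\tag{24}$$
in place of $\ln L\gtrsim g/J$. Cutting off Eq. (1) at the thermal length would give an onset temperature exponentially small in $g/J$. By (II), the mean-field onset in fact lies between $cJ$ and $J/4$, with $c$ independent of $g$.

Several questions remain open. Our densities are lower bounds, and we do not claim that the power $d$ of the logarithm is optimal for $d\ge2$. Purely discrete disorder is not covered by Eq. (2). The symmetry breaking in (II) is a property of mean-field theory and does not imply long-range order. We neither establish nor exclude the extended unstable modes proposed in Ref. [4]. Result (III) also leaves open whether the moments are eventually Kondo screened or couple to one another.

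To summarize, the mean-field triplet instability requires neither $d\le2$, nor strong disorder, nor localized states at the Fermi level. Rare traps give the PO a tail far heavier than Gaussian, and singlet screening does not remove them. In the exact Hubbard model the same traps carry spin-$1/2$ moments at arbitrarily small repulsion.

---

[1] M. A. Paalanen, S. Sachdev, R. N. Bhatt and A. E. Ruckenstein, Phys. Rev. Lett. **57**, 2061 (1986).

[2] B. L. Altshuler and A. G. Aronov, Sov. Phys. JETP **50**, 968 (1979).

[3] A. M. Finkel'stein, Z. Phys. B **56**, 189 (1984).

[4] A. Andreev and A. Kamenev, arXiv:cond-mat/9710093; see also Phys. Rev. Lett. **81**, 3199 (1998).

[5] B. N. Narozhny, I. L. Aleiner and A. I. Larkin, Phys. Rev. B **62**, 14898 (2000), arXiv:cond-mat/0005267.

[6] C. Nayak and X. Yang, arXiv:cond-mat/0302503.

[7] M. Milovanović, S. Sachdev and R. N. Bhatt, Phys. Rev. Lett. **63**, 82 (1989); S. Sachdev, arXiv:cond-mat/9705074.

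[8] R. N. Bhatt and D. S. Fisher, Phys. Rev. Lett. **68**, 3072 (1992).

[9] Y. F. Lau and T. K. Ng, arXiv:2208.08081.

[10] B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995); arXiv:cond-mat/9601045.

[11] I. E. Smolyarenko and B. L. Altshuler, Phys. Rev. B **55**, 10451 (1997), arXiv:cond-mat/9606181.

[12] V. M. Apalkov, M. E. Raikh and B. Shapiro, arXiv:cond-mat/0307026.

[13] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[14] P. W. Anderson, Phys. Rev. **124**, 41 (1961).

[15] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[18] G. J. Minty, Duke Math. J. **29**, 341 (1962). The volume comparison is of the kind used in the Alexandrov–Bakelman–Pucci estimate.

[19] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986). For a function $F$ of independent variables, $\mathrm{Var}\,F\le\frac12\sum_x\langle(F-F^{(x)})^2\rangle$, where $F^{(x)}$ has the variable $x$ resampled.

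[20] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
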